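\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dif}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A sharp condition for predator-prey waves]{A sharp condition for traveling waves in a predator-prey system with sigmoidal response function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a predator-prey system with sedentary prey, diffusing predators and response function $u^2/(A+Bu+u^2)$. Lin, Weng and Wu constructed traveling waves that end at the coexistence equilibrium under a global condition on the prey isocline. We replace that condition by the optimal one: waves of invasion reach this equilibrium at every speed $c\ge c_*$ if and only if the isocline has nonpositive slope there. The same condition gives waves from the extinction state at all lower speeds, and it excludes periodic wave trains. The proof compares the two halves of an oscillation and uses no Liapunov function. When the slope is small and positive, we also determine the exact largest speed of a wave.
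\end{abstract}

\maketitle

\section{Introduction}

The functional response in a predator-prey model gives the rate at which one predator consumes prey. When it saturates, the prey isocline may have a hump, and the populations may oscillate instead of settling. The same alternative arises behind a front of invading predators, and one would like to read the outcome from the parameters.

Dunbar \cite{D1,D2,D3} introduced the standard approach to such fronts: shooting gives a bounded orbit, and a Liapunov function shows that it converges. This was carried out for the Holling II response with two diffusing species in \cite{HLR}, for the Holling III response in \cite{LW}, and for the general sigmoidal response by Lin, Weng and Wu \cite{LWW}. Later work treats wide classes of systems, with prey diffusion allowed \cite{HYYY,H,FT,DH,ADP}. Convergence there again rests on Liapunov functions, which need additional hypotheses. The usual function requires that the prey isocline cross its equilibrium level only once. This is much stronger than stability of the equilibrium for the kinetic system.

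Beyond that range, results are known in limiting regimes. For the Holling II response, Ducrot, Liu and Magal \cite{DLM} showed that kinetic stability decides between convergence and oscillation when the speed is sufficiently large; see also \cite{D3}. Other singular limits are treated in \cite{CGM}. We know of no earlier result that covers the whole stable range at all speeds, even for the Holling II model with sedentary prey.

We prove such a result here. The method goes back to Filippov \cite{F}, who studied planar Li\'enard systems by folding one half-plane onto the other and comparing orbits. Comparisons of this kind are a known way to exclude cycles in kinetic predator-prey systems \cite{SKM,Liu}. The wave equations are three-dimensional, and the new point is that the comparison survives if $w-w'/c$ is used as the independent variable, where $w$ is the predator profile and $c$ the speed. Diffusion of the predator then enters the comparison with a favorable sign, whatever the speed.

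The model is that of \cite{LWW}. The prey grows logistically and does not move, and in dimensionless variables
\begin{equation}\label{model}
\begin{aligned}
U_t&=U(1-U)-\frac{U^2W}{A+BU+U^2},\\
W_t&=W_{xx}+\gamma W\Big(\frac{\beta U^2}{A+BU+U^2}-1\Big).
\end{aligned}
\end{equation}
Here $A,B\ge0$, $A+B>0$, $\gamma>0$ and $\beta>1+A+B$. The cases $A=0$ and $B=0$ are the Holling II and Holling III models. The equilibria are $E(0,0)$, $E_1(1,0)$ and $E^*(u^*,w^*)$, where
\[
\beta-1=\frac{B}{u^*}+\frac{A}{(u^*)^2},\quad 0<u^*<1,\qquad w^*=\beta u^*(1-u^*).
\]
Following \cite{LWW}, a wave from $E_1$ to $E^*$ is of type I, and a wave from $E$ to $E^*$ is of type II.

Section 2 states the results. Section 3 contains the comparison argument and proves that bounded solutions converge. Sections 4 and 5 treat waves of types I and II. Section 6 deals with the case in which the isocline has positive slope at $E^*$.

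\section{Main results}

Most of the argument applies to the more general system
\[
U_t=f(U)-p(U)W,\qquad W_t=W_{xx}+g(U)W,
\]
under the following standing hypothesis.
\begin{enumerate}
\item[(H)] The functions $f,p,g$ are $C^2$ near $[0,1]$. We have $f(0)=f(1)=0$, $f'(0)>0>f'(1)$ and $f>0$ on $(0,1)$. Also $p(0)=0$ and $g(0)<0<g(1)$, while $p>0$ and $g'>0$ on $(0,1]$.
\end{enumerate}
System \eqref{model} satisfies (H), with $f=u(1-u)$, $p=u^2/(A+Bu+u^2)$ and $g=\gamma(\beta p-1)$. In general let $u^*$ be the zero of $g$, and put
\[
h=\frac fp,\qquad w^*=h(u^*),\qquad G(u)=\int_{u^*}^u\frac{g(\xi)}{p(\xi)}\,\dif\xi,\qquad c_*=2\sqrt{g(1)}.
\]
The curve $w=h(u)$ is the prey isocline. The function $G$ decreases on $(0,u^*)$ and increases on $(u^*,1)$.

A solution $(U,W)=(u(s),w(s))$, with $s=x+ct$ and $c>0$, corresponds to an orbit of
\begin{equation}\label{wave}
cu'=f(u)-p(u)w,\qquad w'=z,\qquad z'=cz-g(u)w .
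\end{equation}
We also write $E,E_1,E^*$ for the equilibria of \eqref{wave}. Let
\[
\mathbb D=\{(u,w,z)\ |\ 0<u<1,\ w>0\}.
\]
A \emph{type I wave} is a solution in $\mathbb D$, defined on $\mathbb R$, such that $(u,w)$ tends to $(1,0)$ as $s\to-\infty$ and to $(u^*,w^*)$ as $s\to+\infty$. A \emph{type II wave} has the limit $(0,0)$ in place of $(1,0)$. For \eqref{model}, any nonnegative solution with these limits lies in $\mathbb D$. Indeed, neither component can vanish, by uniqueness, and $u'<0$ wherever $u\ge1$.

Our condition on the isocline is the one that Filippov's method gives for the kinetic system:
\begin{enumerate}
\item[(F)] $h(u_-)\ge h(u_+)$ whenever $0<u_-<u^*<u_+<1$ and $G(u_-)=G(u_+)$.
\end{enumerate}
For \eqref{model} we have
\[
h(u)=-u^2+(1-B)u+B-A+\frac Au,\qquad h'(u)=\frac{k(u)}{u^2},
\]
where $k(u)=-2u^3+(1-B)u^2-A$. In this case (F) is a local condition.

\begin{lemma}\label{le:iso}
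Condition {\rm(F)} implies $h'(u^*)\le0$. For system \eqref{model}, it is equivalent to $k(u^*)\le0$.
\end{lemma}

\begin{proof}
For the first statement let $u_\pm\to u^*$. For \eqref{model}, $G''=\gamma(2A+Bu)/u^3>0$ and
\[
\frac{h''}{G''}=\frac{2(A-u^3)}{\gamma(2A+Bu)},\qquad
\Big(\frac{h''}{G''}\Big)'=-\frac{2(6Au^2+2Bu^3+AB)}{\gamma(2A+Bu)^2}<0 .
\]
Set
\begin{equation}\label{Phi}
\theta=-h''(u^*)/G''(u^*),\qquad \Phi=h-w^*+\theta G .
\end{equation}
Then $\Phi''>0$ on $(0,u^*)$, $\Phi''<0$ on $(u^*,1)$, and $\Phi'''(u^*)<0$. Hence $\Phi'(u)<\Phi'(u^*)=h'(u^*)$ for $u\ne u^*$. If $k(u^*)\le0$, then $\Phi$ is strictly decreasing, and $G(u_-)=G(u_+)$ gives $h(u_-)-h(u_+)=\Phi(u_-)-\Phi(u_+)>0$.
\end{proof}

The trace and determinant of the kinetic system at $E^*$ are
\[
a=p(u^*)h'(u^*),\qquad b=f(u^*)g'(u^*)>0 .
\]
For \eqref{model} they equal
\[
a=\frac{k(u^*)}{A+Bu^*+(u^*)^2},\qquad b=\frac{\gamma(2A+Bu^*)(1-u^*)}{A+Bu^*+(u^*)^2}.
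\]

\begin{lemma}\label{le:eig}
The linearization of \eqref{wave} at $E^*$ has an eigenvalue $\lambda_3>\max\{c,a/c\}$, with eigenvector $(-p(u^*)/(c\lambda_3-a),\,1,\,\lambda_3)$. The real parts of the other two eigenvalues are negative if $a\le0$. If $a>0$, they have the sign of $a(a+c^2)-b$.
\end{lemma}

\begin{proof}
The characteristic polynomial is $\Delta(\lambda)=\lambda(\lambda-c)(\lambda-a/c)-b/c$. It increases from $-b/c$ to $\infty$ on $[\max\{c,a/c\},\infty)$, which gives $\lambda_3$; the eigenvector is found by substitution. The other two roots have positive product, and their sum is $c+a/c-\lambda_3$. This sum is negative if $a\le0$. If $a>0$, it has the sign of $\Delta(c+a/c)=[a(a+c^2)-b]/c$.
\end{proof}

The main results are as follows.

\begin{theorem}\label{th1}
Assume {\rm(H)} and {\rm(F)}.
\begin{enumerate}
\item If $0<c<c_*$, there is a type II wave and no type I wave.
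\item If $c\ge c_*$, there is a type I wave and no type II wave.
\item For every $c>0$, system \eqref{wave} has no nonconstant periodic solution in $\mathbb D$. Along any wave, the values of $G(u)$ at the successive zeros of $w-w'/c-w^*$ are strictly decreasing.
\end{enumerate}
\end{theorem}

The nonexistence statements in (1) and (2) hold without (F). We therefore say that a speed $c>0$ is \emph{attained} if there is a wave with that speed. The wave is then of type I for $c\ge c_*$ and of type II for $c<c_*$.

\begin{theorem}\label{th2}
Consider system \eqref{model}.
\begin{enumerate}
\item If $k(u^*)\le0$, the conclusions of Theorem \ref{th1} hold, so every speed is attained.
\item If $k(u^*)>0$, no speed with $c^2>b/a-a$ is attained.
\item For either sign of $k(u^*)$, the speed $c$ is attained if
\begin{equation}\label{window}
\Big(c+\frac1c\Big)^2\le\frac{\gamma(\beta-1)^2(A+B)}{\beta(1+A+B)} .
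\end{equation}
\item Fix $A,B,\gamma$ and $c_0>0$, and let $\beta_0>1+A+B$ be a value of $\beta$ for which $k(u^*)=0$. There is $\delta>0$ such that, if $|\beta-\beta_0|<\delta$ and $k(u^*)>0$, a speed $c\ge c_0$ is attained if and only if $c^2\le b/a-a$.
\end{enumerate}
In particular, type I waves exist for all $c\ge c_*$ if and only if $k(u^*)\le0$.
\end{theorem}

\begin{remark}\rm
The Liapunov function in \cite{LWW} requires $(u-u^*)(h(u)-w^*)\le0$ on $(0,1)$. Suppose $A>0$ and $h$ has a local minimum at $\alpha_1$ and a local maximum at $\alpha_2$. The requirement then excludes an interval $u_0<u^*<u_1$ with $u_0<\alpha_1<\alpha_2<u_1$, on which \cite[Theorem 2.1(2)]{LWW} gives only a bounded orbit. Theorem \ref{th2} proves convergence for $u^*\in(u_0,\alpha_1]\cup[\alpha_2,u_1)$, and shows that it fails at large speeds for $u^*\in(\alpha_1,\alpha_2)$. In the Holling II case $A=0$, it replaces $u^*\ge1-B$ by the optimal condition $u^*\ge(1-B)/2$.
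\end{remark}

\begin{remark}\rm
Type II waves are asserted in \cite[Theorem 2.1(1)]{LWW} with no condition on the isocline, although the proof uses the Liapunov function. Some condition is needed. For $A=1/100$, $B=0$, $\beta=5/4$ and $\gamma=1/5$ we have $u^*=1/5$, $a=7/25$ and $b=8/125<a^2$, so no speed is attained.
\end{remark}

\begin{remark}\rm
The proof of Lemma \ref{le:iso} works whenever $G''>0$ and $h''/G''$ is decreasing. For the response $u^n/(A+u^n)$ with $n\ge2$, this ratio is a positive multiple of $A(n-1)(n-(n-2)u)-2u^{n+1}$. Hence parts (1) and (2) of Theorem \ref{th2} hold for these responses too, with $h'$ in place of $k$. We do not treat diffusing prey. Nor do we know whether the equivalence in part (4) holds for all parameters with $k(u^*)>0$.
\end{remark}

\section{The convergence of bounded solutions}

Let $\nu_-<0<\nu_+$ be the roots of $\nu^2-c\nu+g(0)=0$. The plane $u=0$ is invariant, $cu'\le f(u)$ in $\mathbb D$, and the equations for $(w,z)$ are linear. Hence a solution that starts in $\mathbb D$ exists and stays there until $w$ vanishes, and at such a point $z<0$. We follow solutions only while they are in $\mathbb D$. With $y=z/w$ we have
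\begin{equation}\label{yz}
y'=cy-y^2-g(u),\qquad (e^{-cs}z)'=-e^{-cs}g(u)w .
\end{equation}
Call a solution \emph{admissible} if it stays in $\mathbb D$ for all $s\ge0$ and $w$ is bounded there. Define
\begin{align*}
\mathbb P&=\{0<u<u^*,\ w>w^*,\ z>0\},\\
\mathbb Q&=\{u^*<u<1,\ 0<w<w^*,\ z<0\}.
\end{align*}

\begin{lemma}\label{le:basic}
Consider a solution that starts in $\mathbb D\setminus\{E^*\}$.
\begin{enumerate}
\item[\rm(i)] If it meets $\overline{\mathbb P}$, it enters $\mathbb P$, stays there, and $w\to\infty$. If it meets $\overline{\mathbb Q}$, then $w$ vanishes in finite time.
\item[\rm(ii)] If it stays in $\mathbb D$, then $\nu_-<y(s)\le\max\{y(0),\nu_+\}$ for $s\ge0$.
\item[\rm(iii)] If $c\ge c_*$ and $y\ge c/2$ at some point, it stays in $\mathbb D$ and $w\to\infty$.
\item[\rm(iv)] If it stays in $\mathbb D$ and never enters $\mathbb P$, it is admissible.
\end{enumerate}
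\end{lemma}

\begin{proof}
(i) At a point of $\overline{\mathbb P}\setminus\{E^*\}$ with $u=u^*$, either $w>w^*$ and $u'<0$, or else $w=w^*$, $z>0$, $u'=0$ and $u''<0$. Thus $u<u^*$ just after any point of $\overline{\mathbb P}$, and \eqref{yz} gives $z>0$ and $w>w^*$. In $\mathbb P$ we have $z'>cz>0$, and $u$ cannot return to $u^*$ because $w>w^*$. Hence $w\to\infty$. Reversing the inequalities, a solution that meets $\overline{\mathbb Q}$ stays in $\mathbb Q$, with $z'<cz<0$, until $w$ vanishes.

(ii) Since $g(u)>g(0)$, we have $y'<-(y-\nu_-)(y-\nu_+)$. This gives the upper bound. If $y\le\nu_-$ at some point, then $y\to-\infty$ in finite time, so $w$ vanishes.

(iii) Where $y=c/2$ we have $y'=c^2/4-g(u)>0$. So $y\ge c/2$ from then on.

(iv) If $w$ is unbounded, there are $s_n\to\infty$ with $w(s_n)\to\infty$ and $z(s_n)>0$. By (ii), $w\to\infty$ uniformly on $[s_n-1,s_n]$. For large $n$, therefore, $u'<-1$ at each point of this interval where $u\ge u^*$. Since $u<1$, this forces $u(s_n)<u^*$, and the solution is in $\mathbb P$.
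\end{proof}

\begin{lemma}\label{le:pers}
The $\omega$-limit set of an admissible solution is a compact invariant subset of $\mathbb D$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:basic}(ii), $y$ and $z$ are bounded. Suppose $\liminf u=0$. Choose $s_n\to\infty$ with $u(s_n)\to0$ and $u'(s_n)\le0$. Then $w(s_n)\ge h(u(s_n))$, and $\liminf_{u\to0}h(u)>0$ by (H). A subsequence of the translates by $s_n$ converges to a bounded solution on $\mathbb R$ with $u\equiv0$ and $w(0)>0$. This is impossible, since $w''-cw'+g(0)w=0$ has no nonzero bounded solution on $\mathbb R$.

Suppose next that $\liminf w=0$. Choose $s_n\to\infty$ with $w(s_n)=\min_{[0,s_n]}w\to0$. As $y$ is bounded, $w(s_n+\cdot)\to0$ locally uniformly. Along a subsequence, $w(s_n+\cdot)/w(s_n)$ converges to a function $\bar w$ with $\bar w\ge1$ on $(-\infty,0]$. Also $u(s_n+\cdot)$ converges to a solution of $cu'=f(u)$ on $\mathbb R$ that is bounded away from $0$, hence to $1$. So $\bar w''-c\bar w'+g(1)\bar w=0$. Every solution of this equation tends to $0$ at $-\infty$, a contradiction.

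Finally, $u'<0$ where $u=1$ and $w>0$. By invariance the limit set contains no such point.
\end{proof}

We now introduce the variable $m=w-z/c$. Variables of this kind have been used to rewrite the wave equations before, for instance in \cite{H}. By \eqref{wave},
\begin{equation}\label{mG}
cm'=g(u)w,\qquad c\,\frac{\dif}{\dif s}G(u)=g(u)\,(h(u)-w).
\end{equation}
A nonconstant admissible solution avoids $\overline{\mathbb P}$ and $\overline{\mathbb Q}$. So at each zero of $u-u^*$, one of the following holds:
\begin{equation}\label{cross}
\begin{aligned}
&w>w^*,\quad z<0,\quad u'<0,\quad m>w^*;\\
&w<w^*,\quad z>0,\quad u'>0,\quad m<w^*.
\end{aligned}
\end{equation}
It follows that the zeros of $m-w^*$ are simple and occur where $u\ne u^*$. On an interval where $m\ne w^*$, all crossings of $u^*$ have the same direction, so there is at most one.

The next lemma is the main step.

\begin{lemma}\label{le:swing}
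Assume {\rm(F)}. If $t_0<t_1$ are consecutive zeros of $m-w^*$ along a nonconstant admissible solution, then $G(u(t_1))<G(u(t_0))$.
\end{lemma}

\begin{proof}
The derivatives $m'(t_0)$ and $m'(t_1)$ have opposite signs. Hence $u-u^*$ has exactly one zero $\tau$ in $(t_0,t_1)$, and $m$ is strictly monotone on each side of $\tau$. Put $\bar m=m(\tau)$. Let $I$ be the interval between $w^*$ and $\bar m$, including $w^*$ but not $\bar m$. Each $\mu\in I$ is taken by $m$ at two times in $[t_0,t_1]$: a time $s_+$ at which $u>u^*$, and a time $s_-$ at which $u<u^*$. Write $u_\pm=u(s_\pm)$ and $w_\pm=w(s_\pm)$.

\emph{Step 1. We have $w_+>w_-$ for all $\mu\in I$.}
Suppose first that $\bar m>w^*$, so that $s_+<\tau<s_-$. On $[\tau,t_1]$ we have $u\le u^*$ and $m\ge w^*$. A point there with $z\ge0$ would have $w=m+z/c\ge w^*$ and would lie in $\overline{\mathbb P}$. So $z<0$ on $[\tau,t_1]$, and $w_-<\mu$. If $z(s_+)\ge0$, then $w_+\ge\mu>w_-$. If $z(s_+)<0$, then $z<0$ on $[s_+,\tau]$ by \eqref{yz}. In that case $w$ decreases on all of $[s_+,s_-]$, and again $w_+>w_-$.

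Suppose now that $\bar m<w^*$, so that $s_-<\tau<s_+$. A point of $[\tau,t_1]$ with $z\le0$ would lie in $\overline{\mathbb Q}$. So $z>0$ there, and $w_+>\mu$. If $z(s_-)\le0$, then $w_-\le\mu<w_+$. If $z(s_-)>0$, then $w$ increases on $[s_-,s_+]$ by \eqref{yz}.

\emph{Step 2. The function $D(\mu)=G(u_+)-G(u_-)$ satisfies $D'<0$ at each of its zeros in $I$.}
By \eqref{mG},
\[
D'(\mu)=\frac{h(u_+)}{w_+}-\frac{h(u_-)}{w_-}.
\]
At a zero of $D$, condition (F) gives $0<h(u_+)\le h(u_-)$. The claim follows from Step 1.

\emph{Step 3. We have $(\bar m-\mu)D(\mu)>0$ for $\mu\in I$ close to $\bar m$.}
Since $u'(\tau)\ne0$, we may use $\zeta=G(u)$ as a parameter on each side of $\tau$. For small $\zeta>0$, let $\hat u_\pm,\hat w_\pm,\hat m_\pm$ be the values at the two points near $\tau$ with $G(u)=\zeta$ and $\pm(u-u^*)>0$. By \eqref{cross}, $u'(\tau)$ and $w'(\tau)$ have the same sign, so $\hat w_+>\hat w_-$. With (F) this gives
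\[
\frac{h(\hat u_+)}{\hat w_+}-1<\frac{h(\hat u_-)}{\hat w_-}-1 .
\]
Both sides are close to $w^*/w(\tau)-1\neq0$, so they have the same sign. By \eqref{mG}, their reciprocals are $\dif\hat m_+/\dif\zeta$ and $\dif\hat m_-/\dif\zeta$. Hence $\dif\hat m_+/\dif\zeta>\dif\hat m_-/\dif\zeta$, and integration from $\zeta=0$ gives $\hat m_+(\zeta)>\hat m_-(\zeta)$. If $\bar m>w^*$, both functions decrease in $\zeta$, and inverting them gives $D>0$. If $\bar m<w^*$, both increase, and $D<0$.

If $D$ had a zero in $I$, then by Step 3 the zero closest to $\bar m$ would satisfy $D'\ge0$. This contradicts Step 2. Therefore $(\bar m-w^*)D(w^*)>0$. For $\mu=w^*$, the pair $(s_+,s_-)$ is $(t_0,t_1)$ if $\bar m>w^*$ and $(t_1,t_0)$ if $\bar m<w^*$. In both cases $G(u(t_1))<G(u(t_0))$.
\end{proof}

\begin{lemma}\label{le:conv}
Assume {\rm(F)}. Then $\{E^*\}$ is the only nonempty compact invariant subset of $\mathbb D$. Consequently every admissible solution tends to $E^*$.
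\end{lemma}

\begin{proof}
Let $\Omega\ne\{E^*\}$ be such a set. It contains a nonconstant solution. We claim that along any such solution, $m-w^*$ has a zero in every half-line $(-\infty,s_0)$.

If not, $u-u^*$ has at most one zero in some half-line, so $m$ is monotone near $-\infty$. Then $m$ is constant on the $\alpha$-limit set. By \eqref{mG}, $u=u^*$ on that set, and by invariance the set is $\{E^*\}$. Since $a\le0$ by Lemma \ref{le:iso}, Lemma \ref{le:eig} shows that $E^*$ is hyperbolic, with a one-dimensional unstable manifold. By the form of the eigenvector, the two local branches of this manifold lie in $\mathbb P$ and in $\mathbb Q$. Neither can meet $\Omega$, and the claim follows.

Thus the maximum of $G(u)$ over the compact set $\Omega\cap\{m=w^*\}$ is positive. The solution through a maximum point is nonconstant, so it has a preceding zero of $m-w^*$. There $G(u)$ is larger, by Lemma \ref{le:swing}. This contradiction proves the first statement. The second follows from Lemma \ref{le:pers}.
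\end{proof}

\section{The existence of type I traveling waves}

The orbits in this section and the next are found by shooting, as in \cite{D1,LWW}. We give short proofs that use only (H).

\begin{proof}[\textbf{Proof of the nonexistence of type I waves for $0<c<c_*$}]
The function $\psi=e^{-cs/2}w$ solves
\begin{equation}\label{sturm}
\psi''+\big(g(u)-c^2/4\big)\psi=0 .
\end{equation}
Along a type I wave the coefficient tends to $g(1)-c^2/4>0$ as $s\to-\infty$. By Sturm's comparison theorem, $w$ has zeros, which is impossible.
\end{proof}

\begin{lemma}\label{le:shoot}
Let $\mathcal C\subset\mathbb D$ be connected. Suppose that one solution starting on $\mathcal C$ enters $\mathbb P$, and that $w$ vanishes along another. Then some solution starting on $\mathcal C$ is admissible.
\end{lemma}

\begin{proof}
The two properties define open subsets of $\mathcal C$, because $\mathbb P$ is open and the zeros of $w$ are simple. These subsets are disjoint by Lemma \ref{le:basic}(i). Hence some point lies in neither, and Lemma \ref{le:basic}(iv) applies to it.
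\end{proof}

\begin{lemma}\label{le:I}
If $c\ge c_*$, there is an admissible solution that lies in $\mathbb D$ for all $s\in\mathbb R$ and tends to $E_1$ as $s\to-\infty$.
\end{lemma}

\begin{proof}
Put $r=-f'(1)>0$. The eigenvalues at $E_1$ are $-r/c$ and the two positive roots of $\lambda^2-c\lambda+g(1)=0$. Define
\[
X=1-u-\kappa_1\Big[\Big(c+\frac rc\Big)w-z\Big],\qquad \kappa_1=\frac{p(1)}{cr+r^2/c+cg(1)}>0 .
\]
The linearized system gives $X'=-(r/c)X$. So $W^u_{loc}(E_1)$ is a graph over $(w,z)$, on which $X=o(|w|+|z|)$.

Consider the part of this graph over the sector $w>0$, $\nu_-w\le z\le cw/2$. Near $E_1$ it satisfies $0<u<1$. By \eqref{yz}, we then have $y'<0$ on the side $y=\nu_-$ and $y'>0$ on the side $y=c/2$. Hence backward orbits starting in this part close to $E_1$ stay in it. They lie in $\mathbb D$ and tend to $E_1$.

Let $\mathcal C$ be the arc of this part on which $w$ equals a small constant. From the end with $y=\nu_-$, the component $w$ vanishes, by Lemma \ref{le:basic}(ii). From the end with $y=c/2$, the solution enters $\mathbb P$, by Lemma \ref{le:basic}(iii) and (iv). Now apply Lemma \ref{le:shoot}.
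\end{proof}

\begin{proof}[\textbf{Proof of the existence of type I waves for $c\ge c_*$}]
Under (F), the solution in Lemma \ref{le:I} tends to $E^*$ by Lemma \ref{le:conv}.
\end{proof}

\section{The existence of type II traveling waves}

\begin{proof}[\textbf{Proof of the nonexistence of type II waves for $c\ge c_*$}]
Every translate of a wave is admissible, so Lemma \ref{le:basic} gives $\nu_-<y<c/2$ on $\mathbb R$. Hence $m=w(1-y/c)$ is positive and tends to $0$ as $s\to-\infty$. Along a type II wave, however, $u<u^*$ near $-\infty$, so $m'<0$ there by \eqref{mG}. This is a contradiction.
\end{proof}

\begin{lemma}\label{le:II}
If $0<c<c_*$, there is an admissible solution that lies in $\mathbb D$ for all $s\in\mathbb R$ and tends to $E$ as $s\to-\infty$.
\end{lemma}

\begin{proof}
The eigenvalues at $E$ are $f'(0)/c>0$ and $\nu_\pm$. The manifold $W^u_{loc}(E)$ is a graph over $(u,w)$. Over the two coordinate axes it coincides with the invariant lines $\{w=z=0\}$ and $\{u=0,\ z=\nu_+w\}$. So backward orbits starting near $E$ over the quadrant $u,w>0$ stay over that quadrant.

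For small $\rho>0$, let $\mathcal C$ be the arc of $W^u_{loc}(E)$ over the segment $u+w=\rho$, $u,w>0$. The solution from the end point $(0,\rho,\nu_+\rho)$ has $u=0$ and $w=\rho e^{\nu_+s}$. By continuous dependence, solutions from nearby points of $\mathcal C$ enter $\mathbb P$.

The solution from the other end point $(\rho,0,0)$ tends to $E_1$. Choose $\omega>0$ with $c^2/4+\omega^2<g(1)$. Solutions from nearby points of $\mathcal C$ satisfy $g(u)>c^2/4+\omega^2$ on an interval longer than $\pi/\omega$. By \eqref{sturm}, $w$ vanishes along them. Lemma \ref{le:shoot} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1} and of (1) in Theorem \ref{th2}}]
Under (F), the solution in Lemma \ref{le:II} tends to $E^*$ by Lemma \ref{le:conv}. With the results above, this proves (1) and (2) in Theorem \ref{th1}. Part (3) follows from Lemmas \ref{le:swing} and \ref{le:conv}. Part (1) of Theorem \ref{th2} then follows from Lemma \ref{le:iso}.
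\end{proof}

\section{The threshold speed for an increasing isocline}

From now on we consider \eqref{model}. By Lemmas \ref{le:pers}, \ref{le:I} and \ref{le:II}, a speed is attained whenever $\{E^*\}$ is the only nonempty compact invariant subset of $\mathbb D$.

\begin{proof}[\textbf{Proof of (2) in Theorem \ref{th2}}]
The $\omega$-limit set of a wave is invariant and satisfies $(u,w)=(u^*,w^*)$, so it is $\{E^*\}$. If $a>0$ and $a(a+c^2)>b$, then $E^*$ is a source by Lemma \ref{le:eig}. No nonconstant solution can tend to it.
\end{proof}

Put $\eps=c^{-2}$ and $v=cy$, and let a dot denote the derivative in $t=s/c$. In $\mathbb D$, system \eqref{wave} becomes
\begin{equation}\label{slow}
\dot u=f(u)-p(u)w,\qquad \dot w=vw,\qquad \eps\dot v=v-\eps v^2-g(u).
\end{equation}

\begin{proof}[\textbf{Proof of (3) in Theorem \ref{th2}}]
Write $\phi=u-u^*$ and define
\begin{align*}
V_0&=G(u)+w(1-\eps v)-w^*\log w+\eps w^*v,\\
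V_1&=\eps\Big[\phi v+p(u)w-\int_{u^*}^up'(\xi)h(\xi)\,\dif\xi-f(u^*)\log w\Big].
\end{align*}
Here $V_0$ is the usual Liapunov function, and $V_1$ is a correction. Differentiation gives
\begin{align*}
\dot V_0&=g\,(h-w^*)-\eps w^*v^2,\\
\dot V_1&=-g\phi+\phi v-\eps\phi v^2+\eps(f-f(u^*))v-\eps pp'(h-w)^2 .
\end{align*}
For $0<u<1$ we have $p'>0$ and $|f-f(u^*)|\le|\phi|$. For $u\ne u^*$ we also have
\begin{gather*}
\frac{h-w^*}{\phi}=1-B-u-u^*-\frac{A}{uu^*}<1-u^*,\\
\frac{u^*g}{\phi}=\gamma\,\frac{A+(B+A/u^*)u}{A+Bu+u^2}\ge\gamma(1-p(u)).
\end{gather*}
Take $\kappa=2\beta(1-u^*)/(\beta+1)$ and $V=V_0+\kappa V_1$. Then
\[
\kappa-(1-u^*)=\frac{\kappa(\beta-1)}{2\beta},\qquad w^*+\kappa\phi>w^*-\kappa u^*=\frac{\kappa u^*(\beta-1)}2 .
\]
Combining these relations, we obtain
\[
\frac{\dot V}{\kappa}\le-\frac{\gamma(\beta-1)(1-p(u))}{2\beta u^*}\,\phi^2+(1+\eps)|\phi v|-\frac{\eps u^*(\beta-1)}{2}\,v^2 .
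\]
The right side is negative definite in $(\phi,v)$ when
\[
(1+\eps)^2/\eps<\gamma(1-p(u))(\beta-1)^2/\beta .
\]
This follows from \eqref{window}, because $1-p(u)>(A+B)/(1+A+B)$. By LaSalle's invariance principle, every admissible solution tends to the largest invariant subset of $\{u=u^*,\ v=0\}$, which is $\{E^*\}$.
\end{proof}

For the last part we need two facts about the kinetic system
\begin{equation}\label{kin}
\dot u=f(u)-p(u)w,\qquad \dot w=g(u)w .
\end{equation}
We obtain them from a Liapunov function of the type introduced by Ardito and Ricciardi \cite{AR}.

\begin{lemma}\label{le:kin}
Let $k(u^*)=0$. Then $\{(u^*,w^*)\}$ is the only nonempty compact invariant set of \eqref{kin} in $(0,1)\times(0,\infty)$. Its first Liapunov coefficient is negative.
\end{lemma}

\begin{proof}
With $\theta$ and $\Phi$ as in \eqref{Phi}, let
\[
L=w^\theta G(u)+\int_{w^*}^w\xi^{\theta-1}(\xi-w^*)\,\dif\xi .
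\]
This function vanishes at $(u^*,w^*)$, has a nondegenerate minimum there, and is positive elsewhere. Along \eqref{kin}, $\dot L=w^\theta g(u)\Phi(u)$, which is negative for $u\ne u^*$. On a compact invariant set, $L$ is constant along the backward orbit of a maximum point. That orbit is therefore the equilibrium, and the maximum is $0$.

The eigenvalues at the equilibrium are $\pm i\sqrt b$. In polar coordinates for the normal form, $\dot\varrho=\ell\varrho^3+O(\varrho^4)$. Since $\Phi$, $\Phi'$ and $\Phi''$ vanish at $u^*$ and $\Phi'''(u^*)<0$, we have $\dot L\le-C(u-u^*)^4$ nearby, with $C>0$. So $L$ drops by at least a positive multiple of $\varrho^4$ in one revolution. If $\ell\ge0$, it could drop by at most $O(\varrho^5)$. Hence $\ell<0$.
\end{proof}

\begin{proof}[\textbf{Proof of (4) in Theorem \ref{th2}}]
Necessity is part (2). If sufficiency fails, there are $\beta_n\to\beta_0$ and $c_n\ge c_0$ with
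\begin{equation}\label{sub}
a_n>0,\qquad a_n(a_n+c_n^2)\le b_n,
\end{equation}
for which $\mathbb D$ contains a nonempty compact invariant set $\Omega_n\ne\{E_n^*\}$. We may assume that $\eps_n=c_n^{-2}\to\eps_0\ge0$. We omit the index $n$ where possible.

\emph{Step 1. On $\Omega_n$, the quantities $|v|$, $w$, $1/u$ and $1/w$ are bounded independently of $n$.}
By Lemma \ref{le:basic}(ii), $v>c\nu_->-\gamma$. At a maximum point of $v$ on $\Omega_n$ we have $v(1-\eps v)=g(u)$. If $c\ge c_*$, then $\eps v<1/2$ by Lemma \ref{le:basic}(iii), so $v\le2g(1)$. If $c<c_*$, the same equation gives $v\le c\nu_+$, which is bounded because $c_*$ is.

At a maximum point of $w$ we have $z=0$ and $z'\le0$, so $u\ge u^*$. The argument for Lemma \ref{le:basic}(iv), in the variable $t$, shows that these maxima are bounded.

For the lower bounds on $u$ and $w$, repeat the proof of Lemma \ref{le:pers} in the variable $t$. Start at the points of $\Omega_n$ where $u$, and then $w$, is smallest. The bounds just proved give local uniform convergence of subsequences. The limit equations, obtained first in the sense of distributions, are
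\[
\eps_0\ddot w-\dot w+g(j)w=0,\qquad j=0,1 .
\]
For $j=0$ there is no nonzero bounded solution on $\mathbb R$, and for $j=1$ all solutions tend to $0$ at $-\infty$. This remains true when $\eps_0=0$, so the same contradictions arise.

\emph{Step 2. On $\Omega_n$, $(u,w,v)$ tends uniformly to $(u^*,w^*,0)$, where $(u^*,w^*)$ corresponds to $\beta_0$.}
Take any sequence of solutions in the sets $\Omega_n$. By Step 1, a subsequence of $(u,w)$ converges locally uniformly in $t$. The limit solves \eqref{wave} if $\eps_0>0$ and \eqref{kin} if $\eps_0=0$, with $\beta=\beta_0$. The closure of its orbit is a compact invariant set with $0<u\le1$ and $w>0$, hence with $u<1$. By Lemmas \ref{le:iso} and \ref{le:conv}, or by Lemma \ref{le:kin}, the limit is $(u^*,w^*)$. Moreover, \eqref{yz} gives
\[
z(s)=\int_s^\infty e^{c(s-\xi)}g(u(\xi))w(\xi)\,\dif\xi .
\]
Therefore $|vw|=c|z|\le\max_{\Omega_n}|g(u)w|\to0$.

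\emph{Step 3. A fixed neighborhood of $(u^*,w^*,0)$ contains no nonconstant complete orbit of \eqref{slow} for large $n$.}
If $\eps_0>0$, this holds because the limiting equilibrium is hyperbolic, by Lemma \ref{le:eig}.

Let $\eps_0=0$. Write \eqref{slow} in the time $t/\eps$, and adjoin $\eps$ and $\beta$ as constant variables. At $(u^*,w^*,0,0,\beta_0)$ the linearization has the simple eigenvalue $1$, and all its other eigenvalues are $0$. By the center manifold theorem \cite{V}, there is a locally invariant graph $v=\Psi(u,w,\eps,\beta)$, of any prescribed finite smoothness, that contains every complete orbit staying near this point. In particular it contains the nearby equilibria with $\eps=0$, so $\Psi(u,w,0,\beta)=g(u)$. On this graph, \eqref{slow} reduces to
\[
\dot u=f(u)-p(u)w,\qquad \dot w=\Psi(u,w,\eps,\beta)\,w .
\]
This is a smooth family of planar systems that equals \eqref{kin} at $\eps=0$.

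Near $(\eps,\beta)=(0,\beta_0)$, the eigenvalues at the equilibrium of this family are nonreal. The parameter-dependent normal form \cite[Section 3.5]{K} gives, in a fixed neighborhood,
\[
\dot\varrho=\varrho\,\big(\sigma+\ell\varrho^2+O(\varrho^3)\big).
\]
Here $\sigma$ is the real part of the eigenvalues, $\ell$ is continuous in the parameters, and the remainder is uniform. By Lemma \ref{le:kin}, $\ell$ is bounded above by a negative constant near $(0,\beta_0)$. At $(\eps_n,\beta_n)$ the two eigenvalues are $c_n$ times the nonreal eigenvalues in Lemma \ref{le:eig}, so \eqref{sub} gives $\sigma\le0$. Thus $\dot\varrho<0$ in a fixed punctured neighborhood of the equilibrium, which proves Step 3.

Steps 2 and 3 give $\Omega_n=\{E_n^*\}$ for large $n$. This contradiction completes the proof of Theorem \ref{th2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADP} S. Ai, Y. Du and R. Peng, Traveling waves for a generalized Holling--Tanner predator-prey model, J. Differential Equations 263 (2017), 7782--7814.

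\bibitem{AR} A. Ardito and P. Ricciardi, Lyapunov functions for a generalized Gause-type model, J. Math. Biol. 33 (1995), 816--828.

\bibitem{CGM} H. Cai, A. Ghazaryan and V. Manukian, Fisher-KPP dynamics in diffusive Rosenzweig--MacArthur and Holling--Tanner models, arXiv:1905.11446.

\bibitem{DH} W. Ding and W. Huang, Traveling wave solutions for some classes of diffusive predator-prey models, J. Dynam. Differential Equations 28 (2016), 1293--1308.

\bibitem{DLM} A. Ducrot, Z. Liu and P. Magal, Large speed traveling waves for the Rosenzweig--MacArthur predator-prey model with spatial diffusion, Physica D 415 (2021), 132730; arXiv:1910.11064.

\bibitem{D1} S. R. Dunbar, Travelling wave solutions of diffusive Lotka--Volterra equations, J. Math. Biol. 17 (1983), 11--32.

\bibitem{D2} S. R. Dunbar, Traveling wave solutions of diffusive Lotka--Volterra equations: a heteroclinic connection in $\mathbb R^4$, Trans. Amer. Math. Soc. 286 (1984), 557--594.

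\bibitem{D3} S. R. Dunbar, Traveling waves in diffusive predator-prey equations: periodic orbits and point-to-periodic heteroclinic orbits, SIAM J. Appl. Math. 46 (1986), 1057--1078.

\bibitem{F} A. F. Filippov, A sufficient condition for the existence of a stable limit cycle for an equation of the second order, Mat. Sbornik 30 (1952), 171--180.

\bibitem{FT} S.-C. Fu and J.-C. Tsai, Wave propagation in predator-prey systems, Nonlinearity 28 (2015), 4389--4423.

\bibitem{HYYY} C.-H. Hsu, C.-R. Yang, T.-H. Yang and T.-S. Yang, Existence of traveling wave solutions for diffusive predator-prey type systems, J. Differential Equations 252 (2012), 3040--3075.

\bibitem{HLR} J. Huang, G. Lu and S. Ruan, Existence of traveling wave solutions in a diffusive predator-prey model, J. Math. Biol. 46 (2003), 132--152.

\bibitem{H} W. Huang, Traveling wave solutions for a class of predator-prey systems, J. Dynam. Differential Equations 24 (2012), 633--644.

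\bibitem{K} Yu. A. Kuznetsov, Elements of Applied Bifurcation Theory, 3rd ed., Springer, New York, 2004.

\bibitem{LW} W.-T. Li and S.-L. Wu, Traveling waves in a diffusive predator-prey model with Holling type-III functional response, Chaos Solitons Fractals 37 (2008), 476--486.

\bibitem{LWW} X. Lin, P. Weng and C. Wu, Traveling wave solutions for a predator-prey system with sigmoidal response function, J. Dynam. Differential Equations 23 (2011), 903--921; arXiv:1105.3913, whose numbering we use.

\bibitem{Liu} Y. Liu, Geometric criteria for the nonexistence of cycles in Gause-type predator-prey systems, Proc. Amer. Math. Soc. 133 (2005), 3619--3626.

\bibitem{SKM} J. Sugie, R. Kohno and R. Miyazaki, On a predator-prey system of Holling type, Proc. Amer. Math. Soc. 125 (1997), 2041--2050.

\bibitem{V} A. Vanderbauwhede, Centre manifolds, normal forms and elementary bifurcations, Dynamics Reported 2 (1989), 89--169.

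\end{thebibliography}

\end{document}
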